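\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\OO}{\mathscr O}
\newcommand{\UU}{\mathscr U}
\newcommand{\CC}{\mathbb C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Brill-Noether loci without Petri injectivity]{Singularities of Brill-Noether loci where the Petri map is not injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the loci $B^k_{r,d}$ of stable bundles of rank $r$ and degree $d$ with $k$ sections on a smooth curve, without assuming that the Petri maps of these bundles are injective. On a Petri curve we determine the tangent cone, as a cycle, and the multiplicity at every point of $B^2_{r,d}$. This extends a theorem of Casalaina-Martin and Teixidor i Bigas on $B^1_{r,d}$. On every curve we show that $B^k_{r,d}$ is normal with rational singularities when $0\le r(g-1)-d\le 2(r-k)$, and that this bound is sharp.
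\end{abstract}
\maketitle

\section*{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge 2$, with canonical bundle $K$. In the moduli space $\UU(r,d)$ of stable bundles of rank $r$ and degree $d$, those with at least $k\ge1$ independent sections form a determinantal subscheme $B^k_{r,d}$. Put $\chi=d+r(1-g)$. Serre duality allows us to assume $\chi\le 0$, and we do so throughout. The expected codimension and dimension of $B^k_{r,d}$ are
$$c=k(k-\chi),\qquad \rho=\dim\UU(r,d)-c .$$

To first order, the structure of $B^k_{r,d}$ at $E$ is governed by the Petri map
$$\mu:H^0(E)\otimes H^0(E^\vee\otimes K)\to H^0(E\otimes E^\vee\otimes K).$$
Extending theorems of Riemann, Kempf \cite{kempf} and Laszlo \cite{laszlo}, Casalaina-Martin and Teixidor i Bigas \cite{ct} proved that the tangent cone $C_EB^1_{r,d}$ is always defined by the maximal minors of the matrix of $\mu$. It is reduced, normal and Cohen-Macaulay, of degree $\binom{h^1(E)}{h^0(E)-1}$. For $k\ge2$ they obtain the analogous statement, with multiplicity
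$$\kappa=\prod_{h=0}^{k-1}\frac{(h^1(E)+h)!\,h!}{(h^0(E)-k+h)!\,(k-\chi+h)!},$$
provided that the restriction $\mu_W$ of $\mu$ to $W\otimes H^0(E^\vee\otimes K)$ is injective for every $W\in G(k,H^0(E))$.

These cones were described geometrically by Hitching \cite{hit}, and the twisted case is treated in \cite{hhn}. When $\mu$ itself is injective, Budur \cite{budur} showed that $B^k_{r,d}$ is \'etale locally isomorphic to its tangent cone. Budur and Doan proved that $B^1_{r,d}$ has rational singularities \cite{bd1}, and found local models for line bundles on hyperelliptic curves \cite{bd2}. For $r,k\ge2$ these results all need an injectivity hypothesis. It can fail even on a Petri curve, that is, a curve on which $\mu$ is injective for every line bundle (see \cite[\S2.2]{bgmn}). Our aim is to do without it.

Let $\sM=\Hom(H^0(E),H^1(E))$, and let $\sD\subseteq\sM$ be the variety of maps with kernel of dimension at least $k$. Let $\sL\subseteq\sM$ be the image of $T=H^1(\End E)$ under $\mu^\vee$. The normal cone of $\sD\cap\sL$ in $\sD$ is a subscheme
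$$\mathscr C\subseteq \sL\times\sM/\sL$$
of codimension $c$, which is a cone in each factor. Let $c_i$ be its intersection number with the product of a general affine $(c-i)$-plane in $\sL$ and a general affine $i$-plane in $\sM/\sL$; it is zero if there are no such planes. These non-negative integers depend only on $\mu$ and $k$, and $\sum c_i=\kappa$. They are the degrees of the St\"uckrad-Vogel cycles of $\sD\cap\sL$, indexed by excess dimension (see \cite{am}). Near $E$, the scheme $B^k_{r,d}$ is the preimage of $\sD$ under a map to $\sM$ with linear part $\mu^\vee$. The quadratic part of that map induces $q:T\to\sM/\sL$, and we set $\Phi=(\mu^\vee,q):T\to\sL\times\sM/\sL$.

\begin{teo}\label{teo1}
Let $C$ be a Petri curve and let $E$ be any point of $B^2_{r,d}$.
\begin{enumerate}
\item As a cycle, $C_EB^2_{r,d}$ is the pullback of $\mathscr C$ under $\Phi$, and
$$\mult_EB^2_{r,d}=c_0+2c_1+4c_2+8c_3+\cdots .$$
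\item If $h^0(E)=2$, then $C_EB^2_{r,d}$ is a normal complete intersection of $\dim\ker\mu$ quadrics in $T_EB^2_{r,d}$.
\end{enumerate}
Part (1) also holds on an arbitrary curve of gonality $\gamma$, provided that $(r-1)\gamma+\chi\ge\min\{h^0(E),g/2\}$.
\end{teo}

So the multiplicity is still determined by the Petri map. It is no longer determined by $h^0(E)$ and $h^1(E)$ (Proposition \ref{proex1}). For general $k$ the formula survives as an inequality, and this decides when the formula of \cite{ct} is valid.

\begin{teo}\label{teo2}
Let $C$ and $k$ be arbitrary, and suppose that $B^k_{r,d}$ has dimension $\rho$ at $E$. Then
$$\mult_EB^k_{r,d}\ge\sum_i2^ic_i\ge\kappa .$$
The multiplicity equals $\kappa$ if and only if the minors of size $h^0(E)-k+1$ of the matrix of $\mu$ define a scheme of dimension $\rho$. That scheme is then the tangent cone.
\end{teo}

For larger $k$ the first inequality can be strict, even on a Petri curve (Proposition \ref{proex2}). Normality and rationality of the singularities do extend to $k\le r$. Let $d_j$ be the least degree of a line bundle on $C$ with $j+1$ sections, and for $k\ge2$ put
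$$\gamma_k=\max\Big\{2,\ \min_{1\le j<k}\frac{d_j}{j}\Big\}.$$
Thus $\gamma_2$ is the gonality, and $\gamma_k\ge 1+g/k$ on a Petri curve.

\begin{teo}\label{teo3}
Let $2\le k\le r$, and suppose that either
\begin{enumerate}
\item $-\chi\le\gamma_k(r-k)$, which holds on every curve if $2k-\chi\le 2r$; or
\item $C$ is a Petri curve and $k\le3$.
\end{enumerate}
If $B^k_{r,d}$ is not empty, then it is irreducible of dimension $\rho$, reduced, normal and Cohen-Macaulay, and it has rational singularities.
\end{teo}

Irreducibility results for $k\le3$ go back to Bradlow et al. \cite{bgmn}. Taking $\chi=0$ and using Laszlo's multiplicity formula, we obtain:

\begin{cor}
On every curve, and for every $k\le r$, the points of multiplicity at least $k$ on the theta divisor of $\UU(r,r(g-1))$, if there are any, form an irreducible variety with rational singularities, of codimension $k^2$ in $\UU(r,r(g-1))$.
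\end{cor}

The bound $2k-\chi\le2r$ is optimal. For $r=k=2$, the extra components that appear below were found by Teixidor i Bigas \cite{teix}.

\begin{teo}\label{teo4}
Let $C$ be hyperelliptic, $2\le k\le r$ and $d>2r$. Then $B^k_{r,d}$ is normal if and only if $2k-\chi\le2r$.
\end{teo}

Outside the range of Theorem \ref{teo3}, excess dimension is nearly the only obstruction.

\begin{teo}\label{teo5}
Let $k\le r$, and suppose that no integers $e$ and $0<n<k$ satisfy $0<re+n\chi<ke$. Then, on every curve, $B^k_{r,d}$ has rational singularities at each point where it has dimension $\rho$. In each rank, the numerical hypothesis excludes at most $k^4g^2$ degrees $d\ge0$.
\end{teo}

We do not determine the multiplicity at all points when $k\ge3$, nor do we claim that the cones in Theorem \ref{teo1} are reduced or normal when $h^0(E)>2$.

Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{secmult}, by a weighted degeneration and an estimate for the rank of the second order obstructions. Theorems \ref{teo3} and \ref{teo5} are proved in Section \ref{secrat}, using Musta\c t\u a's jet criterion \cite{mus}. Jets were applied to line bundles by Zhu \cite{zhu}, and to maximal minors by Bath and Musta\c t\u a \cite{bm}. Section \ref{secex} contains the examples and the proof of Theorem \ref{teo4}.

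\section{Preliminaries}

\subsection{Local equations}\label{secloc}
Let $S$ be an \'etale open set of $\UU(r,d)$ carrying a universal bundle $\mathscr E$. Near a point $E$, the cohomology of $\mathscr E$ is computed by a matrix $A:S\to\sM$ which vanishes at $E$ and has linear part $\mu^\vee$. There
$$B^k=A^{-1}(\sD),\qquad G^k=\{(x,W)\in S\times G(k,H^0(E)):A(x)W=0\}$$
are the Brill-Noether locus and the space of coherent systems, and we write $a:G^k\to B^k$ for the projection. All their components have dimension at least $\rho$. The variety $\sD$ has codimension $c$ and degree $\kappa$, and it is Cohen-Macaulay with rational singularities. It is resolved by $\widetilde\sD=\{(\phi,W):\phi W=0\}$. See \cite[Chapter II]{acgh} and \cite[\S6.1]{wey}.

\subsection{Kernel bundles}
For $W\in G(k,H^0(E))$, let $E_W\subseteq E$ be the subsheaf generated by $W$, and $\bar E_W$ its saturation. Define $N_W$ by
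$$0\to N_W\to W\otimes\OO_C\to E_W\to0 .$$
Then $H^0(N_W)=0$, and $\ker\mu_W=\Hom(E,N_W\otimes K)$ has dimension
$$\delta_W=h^1(N_W^\vee\otimes E).$$
In the next lemma, the bound $2$ goes back to Butler \cite{but}, and the use of the kernel bundle of $K$ follows Mercat \cite{mer1}.

\begin{lem}\label{lemslope}
If $E$ is semistable and $k\ge2$, every subsheaf $I\subseteq N_W$ satisfies $\deg I^\vee\ge\gamma_k\rk I$.
\end{lem}

\begin{proof}
We may take $I$ to be the maximal destabilizing subbundle of $N_W$, of rank $n$ with $0<n<k$. The bundle $I^\vee$ is globally generated, so $n+1$ general sections give an exact sequence $0\to I\to\OO_C^{n+1}\to\det I^\vee\to0$. Since $H^0(I)=0$, we get $\deg I^\vee\ge d_n$.

Suppose that $I^\vee$ has slope less than $2$. Let $W'\subseteq W$ be minimal with $I\subseteq W'\otimes\OO_C$, so that $W'^\vee\subseteq H^0(I^\vee)$, and put $F=(W'\otimes\OO_C)/I$. The kernel $M_K$ of $H^0(K)\otimes\OO_C\to K$ is semistable of slope $-2$ \cite{pr}. Hence
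$$H^0(F^\vee\otimes K)=\ker\big(W'^\vee\otimes H^0(K)\to H^0(I^\vee\otimes K)\big)\subseteq H^0(I^\vee\otimes M_K)=0 .$$
The image of $F$ in $E$ therefore has sections and no $H^1$. Its slope exceeds $g-1$, which contradicts semistability.
\end{proof}

\begin{lem}\label{lemgen}
Let $\mathcal H$ be a generically generated bundle with $H^0(\mathcal H^\vee)=0$. Then $h^0(\mathcal H)\le\deg\mathcal H$, and the inequality is strict if $\mathcal H$ has slope greater than $2$.
\end{lem}

\begin{proof}
Choose an injection $\OO_C^n\to\mathcal H$ with $n=\rk\mathcal H$, and $\omega\in H^0(K)$ whose zeros avoid the support of the cokernel. If $v\in\CC^n$ and $\omega v$ is a section of $\mathcal H^\vee\otimes K\subseteq K^{\oplus n}$, then $v\in H^0(\mathcal H^\vee)=0$. So $h^1(\mathcal H)\le ng-n$, and Riemann-Roch gives the inequality.

If the slope exceeds $2$, so does that of the maximal destabilizing subbundle $\mathcal H'$. Then $h^0(\mathcal H')<\deg\mathcal H'$. In slope at most $2g-2$ this follows from Clifford's inequality $h^0\le\rk+\frac12\deg$ \cite[Theorem 2.1]{bgn}, and in larger slope from Riemann-Roch. Now apply the first part to $\mathcal H/\mathcal H'$.
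\end{proof}

\subsection{Bundles containing a given sheaf}
For a bundle $F$, let $\UU_F\subseteq\UU(r,d)$ be the set of bundles which contain $F$ as a subsheaf.

\begin{lem}\label{lemel}
Let $F$ be a vector bundle.
\begin{enumerate}
\item The set $\UU_F$ is irreducible or empty.
\item If some map $F\to K$ is non-zero at $p$, then a general bundle containing $F$ with quotient $\CC_p$ has the same sections as $F$.
\item If $F$ is semistable of integral slope, with pairwise non-isomorphic stable factors, then a general bundle containing $F$ with quotient $\CC_p$ is stable.
\item If $F$ is a sum of pairwise non-isomorphic line bundles of equal degree, then a general bundle containing $F$ with any given positive colength is stable.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\gg0$, every member of $\UU_F$ contains $F'=F\oplus\OO_C(-np)^{\oplus(r-\rk F)}$. The Quot scheme of quotients of $F'^\vee$ of given finite length is irreducible, which proves (1).

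A bundle as in (2) or (3) is given by a line in the fiber $F_p$. It acquires a section only if every map $F\to K$ kills this line. In (3), a destabilizing subbundle would meet $F$ in a proper subbundle of the same slope as $F$ that contains the line. There are only finitely many subbundles of that slope. Part (4) is due to Mercat \cite[Th\'eor\`eme A.5]{mer2}.
\end{proof}

\section{Tangent cones and multiplicities}\label{secmult}

Choose local coordinates at $E$ and expand $A=A_1+A_2+\cdots$. Choose a splitting $\sM=\sL\oplus\sL'$, and write $A=A'+A''$ accordingly. Then $A''$ vanishes to second order, and $q=A''_2$. Let $\mathscr D\subseteq\sL\times\sL'\times\CC$ be the closure of
$$\{(v,w,\epsilon):\epsilon\ne0,\ v+\epsilon w\in\sD\}.$$
Its fiber over $\epsilon=0$ is $\mathscr C$. In particular $\sum c_i=\deg\mathscr C=\deg \sD=\kappa$.

\subsection{A weighted degeneration}
The following holds for any matrix $A$ with linear part $\mu^\vee$.

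\begin{pro}\label{prodeg}
Suppose that $\dim\Phi^{-1}(\mathscr C)\le\rho$. Then $B=A^{-1}(\sD)$ has dimension $\rho$ at $E$, and
$$[C_EB]=\Phi^*[\mathscr C],\qquad \mult_EB=\sum_i2^ic_i .$$
\end{pro}

\begin{proof}
The formula $\Psi(\xi,\epsilon)=(\epsilon^{-1}A'(\epsilon\xi),\epsilon^{-2}A''(\epsilon\xi),\epsilon)$ defines a morphism on the deformation of $S$ to its tangent space $T$. Since $\sD$ is a cone, $\Psi^{-1}(\mathscr D)$ is $B\times\CC^*$ over $\epsilon\ne0$. Over $\epsilon=0$ it is $\Phi^{-1}(\mathscr C)$. Thus $C_EB\subseteq\Phi^{-1}(\mathscr C)$, and after shrinking $S$ the scheme $B$ has pure dimension $\rho$.

Every component of $\Psi^{-1}(\mathscr D)$ has dimension at least $\rho+1$, so none lies over $\epsilon=0$. As $\sD$ is Cohen-Macaulay, the cycle $\Psi^*[\mathscr D]$ is therefore the closure of $[B\times\CC^*]$. Intersection with $\epsilon=0$ commutes with pullback \cite[Chapter 6]{ful}, which gives $[C_EB]=\Phi^*[\mathscr C]$.

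The class of $\mathscr C$, equivariant for the scalings of $\sL$ and $\sL'$, is its multidegree $\sum c_i\zeta_1^{c-i}\zeta_2^i$. The map $\Phi$ is equivariant for $z\mapsto(z,z^2)$. Hence $\Phi^*[\mathscr C]$ has class $\sum c_i\zeta^{c-i}(2\zeta)^i$, and its degree is $\sum2^ic_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $q'$ range over the quadratic maps $T\to\sL'$. The map $(\xi,q')\mapsto(A_1\xi,q'(\xi))$ is smooth where $\xi\ne0$. So for general $q'$ and general $u\in\CC$, Proposition \ref{prodeg} applies to $B_u=(A+uq')^{-1}(\sD)$.

Let $S'\subseteq S$ be a general smooth slice of dimension $c$ through $E$. Since $B^k$ is Cohen-Macaulay at $E$, its multiplicity is the length of $B^k\cap S'$ at $E$. By semicontinuity this is at least the length of $B_u\cap S'$ at $E$, which is at least $\mult_EB_u=\sum2^ic_i$.

If $A_1^{-1}(\sD)$ has dimension $\rho$, then it is Cohen-Macaulay of degree $\kappa$. It contains $C_EB^k$, which has degree at least $\kappa$, so the two schemes coincide. Otherwise $\sD\cap\sL$ has a component of codimension $c-i$ in $\sL$, for some $i>0$. A component of $\mathscr C$ dominates it, and its general fibers are cones of codimension $i$ in $\sL'$. Then $c_i>0$, and the multiplicity exceeds $\kappa$.
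\end{proof}

\subsection{Second order obstructions}
Put $V=\CC^k$. We cover $G(k,H^0(E))$ by finitely many standard charts $\Gamma$. Each is an affine space of injections $s:V\to H^0(E)$, with space of translations $\Gamma'=\Hom(V,W')$ for a subspace $W'\subseteq H^0(E)$ of codimension $k$.

Let $\mathsf B=\Hom(V,H^1(E))$. For $s\in\Gamma$ with image $W$, define $\sigma:T\to\mathsf B$ by $\sigma(\xi)=A_1(\xi)s$. Its cokernel is dual to $\ker\mu_W$, and the tangent space of $G^k$ at $(E,W)$ is $\ker\sigma\oplus\Gamma'$. Each $\lambda\in\ker\mu_W$ defines a quadratic form on this tangent space:
$$Q_\lambda(\xi,y)=\lambda\big(A_2(\xi)s+A_1(\xi)y\big).$$
This is the value of $\lambda$ on the obstruction to lifting $(\xi,y)$ to second order. The next proof uses MacPherson's graph construction \cite[\S18.1]{ful}.

\begin{pro}\label{prorank}
Suppose that $\rk Q_\lambda\ge2\delta_W$ for every $W\in G(k,H^0(E))$ and every non-zero $\lambda\in\ker\mu_W$. Then $\dim\Phi^{-1}(\mathscr C)\le\rho$.
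\end{pro}

\begin{proof}
For $s\in\Gamma$ and $\epsilon\ne0$, consider the subspace
$$P(s,\epsilon)=\{(\xi,b)\in T\oplus\mathsf B: A_1(\xi)s+\epsilon b=0\},$$
of dimension $\dim T$. Take the closure of the graph of $P(s,\epsilon)$ in $\Gamma\times\CC\times G(\dim T,T\oplus\mathsf B)$, and let $\Omega$ be its fiber over $\epsilon=0$. Then $\dim\Omega\le\dim\Gamma$. Put
$$\Xi=\{(s,P,\xi)\in\Omega\times T:(\xi,A_2(\xi)s)\in P\}.$$
If $\Phi(\xi)\in\mathscr C$, there are sequences $\xi_n\to\xi$, $w_n\to A_2(\xi)$ and $0\ne\epsilon_n\to0$ with $A_1(\xi_n)+\epsilon_nw_n\in\sD$. Each of these matrices kills a $k$-plane. Passing to a convergent subsequence, we see that $\xi$ lies in the image of $\Xi$ for one of the charts. It is thus enough to prove that $\dim\Xi\le\rho$.

For $y\in\Gamma'$ let $\tau_y(\xi,b)=(\xi,b+A_1(\xi)y)$. Since $\tau_yP(s,\epsilon)=P(s-\epsilon y,\epsilon)$, the set $\Omega$ is stable under $(s,P)\mapsto(s,\tau_yP)$. Hence $\Xi\times\Gamma'$ is isomorphic to
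$$\Xi'=\{(s,P,\xi,y)\in\Omega\times T\times\Gamma':(\xi,A_2(\xi)s+A_1(\xi)y)\in P\}.$$
We have $\rho=\dim T+\dim\Gamma-\dim\mathsf B$. So it suffices to show that each fiber of $\Xi'\to\Omega$ has codimension at least $\dim\mathsf B$ in $T\oplus\Gamma'$.

Fix $(s,P)\in\Omega$. Let $T'$ be the projection of $P$ to $T$, and let $\mathsf B'=P\cap\mathsf B$. Taking limits gives $T'\subseteq\ker\sigma$ and $\mathsf B'\supseteq\sigma(T)$. Let $j$ be the codimension of $T'$ in $\ker\sigma$. As $\dim T'+\dim\mathsf B'=\dim T$, the annihilator of $\mathsf B'$ is a subspace of $\ker\mu_W$ of dimension $p=\delta_W-j$. The fiber is cut out of $T'\oplus\Gamma'$ by $p$ equations of degree at most two, whose quadratic parts are the $Q_\lambda$ with $\lambda$ in this annihilator.

On $T'\oplus\Gamma'$, each such $Q_\lambda$ with $\lambda\ne0$ has rank at least $2\delta_W-2j=2p$. The differentials of these quadrics are independent outside the union of their radicals, which has codimension at least $2p-(p-1)$. So the quadrics form a regular sequence, and the fiber has codimension at least $\rk\sigma+j+p=\dim\mathsf B$.
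\end{proof}

We now compute $Q_\lambda$ with Dolbeault forms. Write $N=N_W$. A first order deformation of $(E,s)$ is given by a $(0,1)$-form $\alpha$ with values in $\End E$ and a smooth bundle map $u:V\otimes\OO_C\to E$, such that
$$(\bar\partial+t\alpha)(s+tu)\equiv0 \pmod{t^2}.$$
Its obstruction is the class of $\alpha u$ in the cokernel of $\sigma$. The restriction $x=u|_N$ is holomorphic. Since $\lambda$ is a map $E\to N\otimes K$, we have, up to a non-zero constant,
\begin{equation}\label{eqnQ}
Q_\lambda(\alpha,u)=\int_C\tr(\alpha\circ x\circ\lambda).
\end{equation}
Every $x\in\Hom(N,E)$ occurs. Indeed, if $u$ is a smooth extension of $x$, then $\bar\partial u$ defines a class in $\Ext^1(E_W,E)$, and $\Ext^1(E,E)\to\Ext^1(E_W,E)$ is surjective.

\begin{lem}\label{lemrank}
If $N$ is a line bundle and $\lambda\ne0$, then
$$\rk Q_\lambda\ge2\big(\delta_W+\chi(N^\vee\otimes E)-h^0(N^\vee\otimes\bar E_W)\big).$$
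\end{lem}

\begin{proof}
Let $\pi:E\to F=E/\bar E_W$ be the projection. The pairs $(\beta\pi,0)$, where $\beta$ is a $(0,1)$-form with values in $F^\vee\otimes E$, form a space of deformations on which $Q_\lambda$ vanishes. By \eqref{eqnQ}, the polar form pairs $(\beta\pi,0)$ and $(\alpha,u)$ to $\int\tr(\beta\circ\pi x\lambda)$.

By Serre duality this vanishes for all $\beta$ exactly when $\pi x\lambda=0$. As $N$ has rank one and $F$ is locally free, that means $\pi x=0$. The pairing therefore has rank $h^0(N^\vee\otimes E)-h^0(N^\vee\otimes\bar E_W)$. This is the dimension of an isotropic subspace modulo the radical, so the rank of $Q_\lambda$ is at least twice as large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $W$ be a pencil with $N_W\ne0$. Then $L=E_W$ is a line bundle and $N_W=L^\vee$. Put $\bar L=\bar E_W$. By the three preceding results, (1) follows once we show that
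\begin{equation}\label{eqnL}
h^0(L\otimes\bar L)\le\chi(L\otimes E).
\end{equation}
On a Petri curve, the base point free pencil trick gives $H^1(L^2)=0$. By stability,
$$0<h^0(L\otimes\bar L)=\chi(L\otimes\bar L)\le\chi(L\otimes E)/r .$$
On an arbitrary curve our hypothesis forces $r\ge2$, so $\deg\bar L\le g-2$. Clifford's theorem gives $h^0(\bar L)\le\min\{h^0(E),g/2\}$, and hence
$$h^0(L\otimes\bar L)\le\deg L+h^0(\bar L)\le r\deg L+\chi=\chi(L\otimes E).$$

In (2) we have $\sD=\{0\}$. So $B^2$ is defined in a smooth germ by $\delta_W=\dim\ker\mu$ equations, whose leading forms $Q_\lambda$ are a regular sequence. These forms define the tangent cone. If $\delta_W>0$, then $r\ge2$ and \eqref{eqnL} is strict, so $\rk Q_\lambda\ge2\delta_W+2$. The union of the radicals then has codimension at least $\delta_W+3$, and the cone is normal.
\end{proof}

\section{Rational singularities}\label{secrat}

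Let $Y$ be the scheme of pairs $(x,s)$, where $x\in S$ and $s:V\to H^0(\mathscr E_x)$ is injective. It is a $GL(V)$-bundle over $G^k$. Locally it is a zero scheme in a smooth variety, of expected dimension
$$\eta=\dim S+k\chi .$$
Let $\Sigma\subseteq Y$ be the closed set where the kernel $N$ of $V\otimes\OO_C\to\mathscr E_x$ is non-zero. Away from $\Sigma$, the scheme $Y$ is smooth of dimension $\eta$.

\subsection{Jets of bundles with sections}
Fix $m\ge1$, and put $R=\CC[t]/(t^m)$ and $V_R=V\otimes R$. Let $J_m$ be the scheme of $R$-points of $Y$. A point of $J_m$ gives a bundle $\mathcal E$ on $C\times\operatorname{Spec}R$, with reduction $E$, and an $R$-linear map $s:V_R\otimes\OO_C\to\mathcal E$. For $0\le j\le m$ consider the subbundles
$$I_j=s^{-1}(t^j\mathcal E)=\{v:t^{m-j}v\in\ker s\}\subseteq V_R\otimes\OO_C .$$
For $j<m$ put
$$E_j=I_j/I_{j+1},\qquad N_j=I_{j+1}/tI_j,\qquad n_j=\rk N_j,\qquad e_j=\deg N_j^\vee .$$
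Since $I_j$ contains the kernel of $t$, the quotient $I_j/tI_j$ is a bundle of rank $k$ and degree $0$. So $E_j$ has rank $k-n_j$ and degree $e_j$. The map $s$ embeds $E_j$ in $t^j\mathcal E/t^{j+1}\mathcal E=E$. Moreover $I_{j+2}\cap tI_j=tI_{j+1}$ for $j+2\le m$. We thus have inclusions
$$E_W=E_0\subseteq E_1\subseteq\cdots\subseteq E,\qquad N=N_0\supseteq N_1\supseteq\cdots .$$

Let $X$ be the variety of chains of subspaces $V_R=\Lambda_0\supseteq\cdots\supseteq\Lambda_m$ with $t\Lambda_j\subseteq\Lambda_{j+1}$ and $\dim\Lambda_{j+1}/t\Lambda_j=n_j$. It is an iterated Grassmann bundle, familiar as the convolution resolution of an affine Schubert variety. The $I_j$ define a morphism $f:C\to X$. The bundle $f^*T_X$ has a filtration with quotients $N_j^\vee\otimes E_j$, so
\begin{equation}\label{eqndeg}
\deg f^*T_X=k\sum_je_j,\qquad\rk f^*T_X=\sum_jn_j(k-n_j).
\end{equation}

\begin{pro}\label{projet}
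Let $Z\subseteq J_m$ be an irreducible subvariety. For the data attached to a general point of $Z$,
$$\dim Z\le m\eta-\sum_j\chi(N_j^\vee\otimes E)+h^0(f^*T_X).$$
\end{pro}

\begin{proof}
By generic flatness, the construction of $f$ gives a morphism from an open subset of $Z$ to the scheme of maps $C\to X$. Its image has dimension at most $h^0(f^*T_X)$. The fiber through our point lies in the subscheme $J'\subseteq J_m$ on which $s$ factors through the fixed sheaf $\mathcal F=(V_R\otimes\OO_C)/I_m$.

Let $x$ be the underlying $R$-point of $S$. With all homomorphisms taken over $R\otimes\OO_C$, the tangent space of $J'$ lies in an exact sequence
$$0\to\Hom(\mathcal F,\mathcal E)\to TJ'\to x^*T_S\to H^1(\mathcal Hom(\mathcal F,\mathcal E)).$$
The last map is surjective. Indeed, the Kodaira-Spencer map $x^*T_S\to H^1(\mathcal End\,\mathcal E)$ is onto by Nakayama's lemma. The restriction $\mathcal End\,\mathcal E\to\mathcal Hom(\mathcal F,\mathcal E)$ is onto at the generic point of $C$, because $\mathcal F\subseteq\mathcal E$ and the ring $\CC(C)\otimes R$ is self-injective. It is therefore onto on $H^1$. Hence
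$$\dim TJ'=m\dim S+\chi(\mathcal Hom(\mathcal F,\mathcal E)).$$

Taking the coefficient of $t^{m-1}$ identifies the dual of $\mathcal F$ over $R\otimes\OO_C$ with its dual over $\OO_C$. So $\mathcal Hom(\mathcal F,\mathcal E)$ has a filtration with quotients $E_j^\vee\otimes E$. Finally, $\chi(E_j^\vee\otimes E)=k\chi-\chi(N_j^\vee\otimes E)$.
\end{proof}

\begin{lem}\label{lemtan}
If $N\ne0$, then $h^0(f^*T_X)<k\sum_je_j$.
\end{lem}

\begin{proof}
Lemma \ref{lemslope} gives $e_j\ge2n_j$, so $f^*T_X$ has slope greater than $2$ by \eqref{eqndeg}. We check the other two hypotheses of Lemma \ref{lemgen}.

Every chain in $X$ satisfies $\Lambda_j\subseteq\{v:t^{m-j}v\in\Lambda_m\}$. On the open set where equality holds for all $j$, the isomorphism type of the $R$-module $V_R/\Lambda_m$ is fixed. By the theory of elementary divisors, this open set is a single orbit of $GL_R(V_R)$. It contains $f(p)$ for general $p$. Hence $f^*T_X$ is generically generated by $\mathfrak g=\End_R(V_R)$.

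A section of $(f^*T_X)^\vee$ is thus determined by the linear form it induces on $\mathfrak g$. There is a $\theta\in\mathfrak g$ such that this form sends $\xi$ to the coefficient of $t^{m-1}$ in $\tr(\theta\xi)$. The form vanishes on the stabilizer of $f(p)$. For general $p$, the stabilizer contains $v\otimes\phi$ for every $v\in V_R$ and every $\phi\in\Hom_R(V_R,R)$ that kills the fiber $I_m(p)$. So $\phi\theta=0$ for all such $\phi$, which means that $\theta V_R\subseteq I_m(p)$.

It follows that $\theta V_R\subseteq H^0(I_m)$. But $V_R\to H^0(\mathcal E)$ is injective, since it is injective on the socle $t^{m-1}V$. Thus $H^0(I_m)=0$ and $\theta=0$.
\end{proof}

\subsection{A criterion for rational singularities}
We use the following theorem of Musta\c t\u a \cite[Theorem 0.1 and Proposition 1.4]{mus}. A local complete intersection variety of dimension $\eta$ has rational singularities if, for all $m$, its $\CC[t]/(t^m)$-points centered on the singular locus form a set of dimension less than $m\eta$. The passage from $G^k$ to $B^k$ is in the spirit of Kempf \cite{kempf}.

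\begin{pro}\label{procrit}
Suppose that, for all $m$, every point of $J_m$ over $\Sigma$ satisfies
\begin{equation}\label{eqncrit}
h^0(f^*T_X)<\sum_j\chi(N_j^\vee\otimes E).
\end{equation}
Then $B^k$ has pure dimension $\rho$ and rational singularities, and the bundles containing $\OO_C^k$ are dense in it.
\end{pro}

\begin{proof}
By Proposition \ref{projet}, the part of $J_m$ over $\Sigma$ has dimension less than $m\eta$. For $m=1$, this shows that $Y$ is a local complete intersection of dimension $\eta$ in which $\Sigma$ is nowhere dense. For $m=2$, it shows that $Y$ is smooth in codimension one, since tangent spaces at singular points have dimension at least $\eta+1$. So $Y$ is normal, and Musta\c t\u a's theorem applies to its connected components. Hence $G^k$ has rational singularities and pure dimension $\rho$.

In the notation of \S\ref{secloc}, the Koszul resolution of $\OO_{\widetilde\sD}$ now pulls back to a resolution of $\OO_{G^k}$. Base change for the flat map $\sM\times G(k,H^0(E))\to\sM$ gives
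$$Ra_*\OO_{G^k}\cong LA^*\OO_{\sD}.$$
The left side has no cohomology in negative degrees, and the right side has none in positive degrees. So both equal $\OO_{B^k}$, and $B^k$ is reduced and normal. Its components have dimension at least $\rho$, so $a$ is birational. Composing $a$ with a resolution of $G^k$ shows that $B^k$ has rational singularities.
\end{proof}

By Lemma \ref{lemtan}, the inequality \eqref{eqncrit} holds for all jets over $(E,W)$ as soon as
\begin{equation}\tag{$*$}\label{eqnstar}
(r-k)\deg I^\vee+\chi\rk I\ge0\quad\text{for every subsheaf }I\subseteq N_W ,
\end{equation}
because the left side is $\chi(I^\vee\otimes E)-k\deg I^\vee$.

\begin{proof}[Proof of Theorem \ref{teo3}]
It is enough to verify \eqref{eqncrit}, since irreducibility then follows from Lemma \ref{lemel}(1). In case (1), Lemma \ref{lemslope} gives \eqref{eqnstar}. In case (2), we show that
\begin{equation}\label{eqnj}
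h^0(N_j^\vee\otimes E_j)<\chi(N_j^\vee\otimes E)\quad\text{whenever }N_j\ne0 .
\end{equation}
Both $N_j^\vee$ and $E_j$ have sections. So if $H^1(N_j^\vee\otimes E_j)=0$, semistability gives
$$0<h^0(N_j^\vee\otimes E_j)=\chi(N_j^\vee\otimes E_j)\le\frac{k-n_j}{r}\,\chi(N_j^\vee\otimes E),$$
and \eqref{eqnj} follows. When $n_j=n_0$, we have $h^1(N_j^\vee\otimes E_j)\le h^1(N^\vee\otimes E_W)$. The Petri property makes the latter vanish if $E_W$ is a line bundle, and also if $N$ is a line bundle and $V^\vee\to H^0(N^\vee)$ is injective. This settles $k=2$.

For $k=3$ two cases remain, both with $n_j=1$. Put $\nu=d/r$. On a Petri curve, a line bundle with two sections has degree at least $g/2+1$ and $h^1\le g/2$. One with three sections has degree at least $2g/3+2$ and $h^1\le g/3$. In both cases $E$ contains a line bundle with two sections, and $h^0(N_j^\vee)\ge2$. So $e_j+\nu>g-1$. As $r\ge3$,
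$$\chi(N_j^\vee\otimes E)-\chi(N_j^\vee\otimes E_j)=r(e_j+\nu-g+1)-3e_j+2(g-1)\ge3\nu-g+1 .$$
We must show that $h^1(N_j^\vee\otimes E_j)<3\nu-g+1$.

In the first case $N=L^\vee$ and $E_W=L\oplus\OO_C$, where $L$ is generated by a pencil. Then $h^1(N_j^\vee\otimes E_j)\le h^1(L^2)+h^1(L)\le g/2$, while $\nu\ge g/2+1$.

In the second case $E_W=L$ is a line bundle with three sections, so $\lfloor\nu\rfloor\ge2g/3+2$. Let $L'$ be its saturation in $E_j$. Then $h^1(N_j^\vee\otimes L')\le h^1(L)\le g/3$. The line bundle $N_j^\vee\otimes(E_j/L')$ has degree $2e_j-\deg L'\ge g+2-\lfloor\nu\rfloor$. A subsheaf of degree $g+2-\lfloor\nu\rfloor\le g/3$ has $h^0\le1$, and so has $h^1\le\nu-2$. Therefore $h^1(N_j^\vee\otimes E_j)\le g/3+\nu-2<3\nu-g+1$.
\end{proof}

\begin{rem}
These arguments use only that $S$ is smooth, that the bundles are semistable, and that the Kodaira-Spencer maps are surjective. They therefore apply, with dimensions shifted, to the Quot scheme from which the moduli space is constructed. Reductive quotients preserve rational singularities \cite{bou}. So in the range of Theorem \ref{teo3}, the Brill-Noether locus in the projective moduli space of semistable bundles also has rational singularities.
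\end{rem}

\subsection{Loci of the expected dimension}
The next lemma sharpens the fact that no component of $B^{j-1}_{r,d}$ lies in $B^j_{r,d}$; compare Laumon \cite[Proposition 1.6]{laum}.

\begin{lem}\label{lemdim}
Let $k\le r$ and $j>k$, and let $U\subseteq\UU(r,d)$ be an open set meeting $B^j_{r,d}$. Then $\dim(B^j_{r,d}\cap U)\le\dim(B^{j-1}_{r,d}\cap U)-k$.
\end{lem}

\begin{proof}
Let $E$ be general in a component $Z$ of $B^j_{r,d}\cap U$, and put $h=h^0(E)$. Let $F\subseteq E$ be the subsheaf generated by all sections, $\bar F$ its saturation, and $r'$ its rank. Let $r''$ be the corresponding rank for $E^\vee\otimes K$.

We claim that $r'+r''\ge k$. Otherwise, for general $p$,
$$h^1(E(p))=h^1(E)-r''>0,\qquad h^0(E(p))=h+r-r''>h+r'\ge h^0(\bar F(p)).$$
Choose a section $\varphi$ of $E(p)$ that is not in $\bar F(p)$, and a non-zero map $E(p)\to K$. Their product gives a non-zero map $E\to(E/\bar F)\otimes K$. By Serre duality, some class in $\Ext^1(E/\bar F,E)$ obstructs $\varphi$. That class is tangent to the smooth space of deformations of $E$ containing $\bar F$. These deformations stay in $Z$, where $h^0(E(p))$ is locally constant. This contradiction proves the claim.

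Now consider triples $E\supset E'\subset E''$, with $E\in Z$ and both inclusions of colength one. They form an irreducible family of dimension $\dim Z+2r$, which includes triples with $E''=E$. For a general triple, $E''$ lies in $U$, and $H^0(E'')=H^0(E')$ is a hyperplane in $H^0(E)$. Also $E$ and $E'$ have the same maps to $K$.

Let $r_1$ be the rank of the subsheaf generated by this hyperplane. If $r_1<r'$, then the equation of the hyperplane comes from a map $F\to\OO_C$. These equations span $H^0(E)^\vee$, so $F$ is then trivial and $r_1=h-1\ge k$. In either case $r_1+r''\ge k$.

Near a general triple, with $E''$ fixed, $E'$ depends on at most $r-r_1$ parameters, since it contains all sections of $E''$. Dually, $E$ depends on at most $r-r''$ more. So the bundles $E''$ sweep out a set of dimension at least $\dim Z+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo5}]
Work over an open set on which $B^k_{r,d}$ has dimension $\rho$. The fiber of $a$ over a bundle with $h^0=j$ has dimension $k(j-k)$. By Lemma \ref{lemdim}, $\dim G^k=\rho$, so $\dim Y=\eta$.

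Take a point of $\Sigma$, and let $I\subseteq N$ be the maximal destabilizing subbundle, of rank $n$ and degree $-e$. The orbit $O$ of $I\subset V\otimes\OO_C$ under $GL(V)$ has positive dimension. The scheme of triples $(I',x,s)\in O\times Y$ with $s(I')=0$ has dimension at least $\dim O+\eta-(re+n\chi)$ at every point, by Riemann-Roch. Its fiber over our point of $Y$ consists of $I$ alone. Hence $re+n\chi\ge\dim O>0$.

By hypothesis, $re+n\chi\ge ke$. Since $I$ has maximal slope, \eqref{eqnstar} holds, and Proposition \ref{procrit} applies.

It remains to count the excluded degrees. If $r<k^2$, there are at most $k^2g$ degrees with $0\le d\le r(g-1)$. If $r\ge k^2$, the inequalities $0<re+n\chi<ke$ force $0<e<kg$. Each pair $(n,e)$ excludes fewer than $ke$ degrees, so the total is at most $k^4g^2$.
\end{proof}

\section{Existence of exceptional points}\label{secex}

\subsection{Hyperelliptic curves}

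\begin{proof}[Proof of Theorem \ref{teo4}]
One direction is Theorem \ref{teo3}. Suppose that $2k-\chi>2r$. Let $H$ be the hyperelliptic pencil, and put $\ell=\lceil d/r\rceil-1$, so that $2\le\ell\le g-2$. We use line bundles of degree $\ell$ of three kinds: $H(D)$ with $D$ general effective, general effective ones, and general ones. They have $2$, $1$ and $0$ sections respectively.

By Lemma \ref{lemel}(2) and (4), a sum of $r$ distinct such line bundles lies in a stable bundle of degree $d$ with the same sections. Construct $E_1$, $E_2$, $E_3$ in this way, taking the numbers of summands of the first two kinds to be $(1,k-2)$, $(0,k)$ and $(1,k-1)$.

Put $F=H\oplus\OO_C^{k-2}$. Let $Z_1$ and $Z_2$ be the closures of $\UU_F$ and $\UU_{\OO_C^k}$. They are irreducible subsets of $B^k_{r,d}$, and both contain $E_3$. Near $E_2$, the locus $B^k_{r,d}$ is smooth of dimension $\rho$ and consists of bundles containing $\OO_C^k$. So $Z_2$ is a component of dimension $\rho$. Since $\dim\Hom(F,E_1)=(k-1)^2$,
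$$\dim Z_1\ge\dim\UU(r,d)+\chi(F^\vee\otimes E_1)-(k-1)^2=\rho+2k-\chi-2r-1\ge\rho .$$
Also $E_2\notin Z_1$, because $\Hom(H,E_2)=0$. Thus $Z_1\not\subseteq Z_2$, and two components of $B^k_{r,d}$ pass through $E_3$.
\end{proof}

\subsection{Petri curves}
When $h^0(E)=k$, we have $\kappa=1$ and $\sum2^ic_i=2^{\dim\ker\mu}$.

\begin{pro}\label{proex1}
Let $C$ be a Petri curve of genus $g\ge8$ and gonality $\gamma$. For every $r\ge2$ there is a point $E\in B^2_{r,r\gamma+1}$ with $h^0(E)=2$ and multiplicity at least $2^{r-1}$.
\end{pro}

\begin{proof}
Let $L$ be a pencil of degree $\gamma=\lfloor(g+3)/2\rfloor\le g-3$. Choose a general point $p$, and general effective divisors $D_2,\dots,D_r$ such that $L_i=K\otimes L^\vee(-p-D_i)$ has degree $\gamma$. Then $h^0(L_i)=0$.

By Lemma \ref{lemel}, a general $E$ containing $L\oplus\bigoplus L_i$ with quotient $\CC_p$ is stable, and $H^0(E)=H^0(L)$. The maps $E\to L_i(p)\to K\otimes L^\vee$ are $r-1$ independent elements of $\ker\mu$. Now apply Theorem \ref{teo1}.
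\end{proof}

\begin{pro}\label{proex2}
Let $C$ be a Petri curve of genus $23$. For $r\gg0$ there is a point $E$ of $B^{45}_{r,12r+1}$, with $h^0(E)=45$, at which this locus has dimension $\rho$, rational singularities, and multiplicity greater than $2^{\dim\ker\mu}$.
\end{pro}

\begin{proof}
Take a globally generated line bundle $M$ of degree $22$ with $h^0(M)=h^1(M)=3$. The image $P\subseteq H^0(K)$ of its Petri map has dimension $9$. A basis of $P^\perp\subseteq H^1(\OO_C)$ defines an extension
$$0\to M^{\oplus14}\to N^\vee\to M\to0$$
in which all sections of $M$ lift. Put $V=H^0(N^\vee)^\vee$, of dimension $45$. The bundle $F=(V\otimes\OO_C)/N$ is filtered by $15$ copies of $F_1=(H^0(M)^\vee\otimes\OO_C)/M^\vee$.

The bundle $F_1$ has rank $2$ and degree $22$. Its quotient line bundles have two sections, and so have degree at least $13$. Hence $F_1$ is stable, and no line subbundle of $F_1(p)$ has two sections. Four sections of $F_1(p)$ would then give five sections of its determinant $M(2p)$, as in \cite{pr}. So $h^0(F_1(p))=3$ for general $p$. Elementary transformations at general points $p_1,\dots,p_{15}$ embed $F$ in a bundle $F'$ that is filtered by the $F_1(p_i)$.

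Choose a general point $p$ and general effective divisors $D_1,\dots,D_n$ of degree $9$, where $n=r-30$. The line bundles $L_i=K\otimes M^\vee(-p-D_i)$ have degree $12$ and no sections. By Lemma \ref{lemel}, a general $E$ containing $F'\oplus\bigoplus L_i$ with quotient $\CC_p$ is stable. It has $H^0(E)=V$, and its kernel bundle is $N$.

Since $N$ is semistable of slope $-22$ and $\chi=1-10r$, condition \eqref{eqnstar} holds at $E$ for large $r$. Only finitely many ranks and degrees of $I$ can violate it, so by properness of Quot schemes it also holds nearby. The locus therefore has dimension $\rho$ and rational singularities at $E$.

Let $I=M^\vee\subset N$, and let $x\in\Hom(N,E)$. The composite $I\to E\to L_i(p)$ is a section of $K(-D_i)$. It extends to a map $N\to K\otimes M^\vee$, so it lies in $P$, and hence it is zero. The condition $x|_I=0$ thus has codimension at most $b=h^0(M\otimes F'(p))$, which does not depend on $n$.

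By \eqref{eqnQ}, this condition implies $Q_\lambda=0$ for all $\lambda\in\Hom(E,I\otimes K)$, a space of dimension at least $n$. For $n>b$, the quadrics $Q_\lambda$ are therefore not a regular sequence. They are the quadratic parts of $\dim\ker\mu$ equations of order at least two, which define the locus as a complete intersection. By \cite[Corollary 12.4]{ful}, the multiplicity exceeds $2^{\dim\ker\mu}$.
\end{proof}

\end{document}
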